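# Direction of Cross-Population Coupling in Noisy Multivariate Neural Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

Lead-lag associations between brain regions are often read as directed communication, yet measurement noise can create or reverse them. We determine what can be inferred about latent interaction when the series are multivariate and non-stationary and the noise within each region has arbitrary structure. The only quantitative assumption is a reliability $r$, a lower bound on the correlation between latent activity and its best reconstruction from the recordings. We prove that the smallest dimension of latent feedback compatible with the data, at each time, is the number of positive eigenvalues of an explicit matrix. A single latent model attains these minima at all times. It follows that the direction of one-way coupling is identified however large the noise. We give simultaneous finite-sample confidence bounds, and show that order $dT/(r^6\rho^2)$ trials are necessary and sufficient to certify a directed signal of strength $\rho$ from $d$ channels at $T$ times.

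**Keywords:** Granger causality, measurement error, latent factor models, partial identification, cross-region dynamic connectivity

## 1 Introduction

Simultaneous recordings from two brain regions make it possible to ask which region drives the other, when, and through how many dimensions of activity (Semedo et al., 2019; Gokcen et al., 2022). Bong et al. (2021) approach these questions with LaDynS. In their model each region is summarized by a latent time series, and direction is read from a cross-precision matrix and from local Granger causality (Granger, 1969). They report that the method loses specificity when autocorrelated noise within a region dominates the signal. They leave inference under such noise, as modeled by Bong et al. (2020), for future work.

The difficulty is not particular to their method. Newbold (1978) showed that measurement error induces feedback between series whose true relation is one-way. If region 1 drives region 2 and is recorded poorly, then region 2 carries information about the hidden state of region 1. It therefore helps to predict region 1, and appears to drive it.

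One response is to model the noise. Nalatore et al. (2007) fit an autoregression observed in white noise, and Patriota et al. (2010) give tests when the noise is white with known covariance. Another is to compare the data with their time reversal, which Winkler et al. (2016) justify for one-way autoregressions and study under noise by simulation. For a static conditional independence problem, Sajadi (2026) considers tests under a bound on the signal-to-noise ratio.

The closest theory concerns stationary processes with known spectra and additive noise. Anderson and Deistler (1984) and Green and Anderson (1986) describe the causal transfer functions compatible with such spectra. Anderson et al. (2019) give conditions under which noise distorts Granger causality, and prove that small noise causes small distortion. These results do not provide a sharp criterion for a stated noise level that covers non-stationary series, a finite-sample test, or the amount of data required.

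In this work we supply all three. The criterion compares two multiple correlations. Take a linear function of the history of region 2. Correlate it first with the past of region 1, and then with the entire record of region 1. Apparent feedback can be explained away at reliability $r$ if and only if the first correlation is always at least $r$ times the second. The converse half requires one latent model that works at all times together. For this we use a finite-dimensional form of the distance formula of Arveson (1975) and of its low-rank extension (Dewilde and van der Veen, 1993). That operator-theoretic step is known. We include a short proof in the style of Ball and Helton (1983).

Section 2 defines the model and the inference procedure. Section 3 gives the identification theorems, an example in which standard analyses report the wrong direction, and the minimax number of trials. Section 4 discusses limitations. Proofs are in the Supplementary Material.

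## 2 Methods

### 2.1 Latent explanations of two recorded time series

Let $X_k^{(t)}\in\mathbb R^{d_k}$ be the recording from region $k=1,2$ at time $t=1,\dots,T$. We assume that the $p=(d_1+d_2)T$ recorded variables are jointly Gaussian with positive definite covariance $\Sigma$. Let $Z_k^{(t)}$ be latent vectors of any finite dimension.

All variables are centered, and $\langle x,y\rangle=\operatorname{Cov}(x,y)$. Write $\mathcal X_k^t$ and $\mathcal Z_k^t$ for the spans of the coordinates of $X_k$ and $Z_k$ up to time $t$. Write $P_k^t$ and $Q_k^t$ for the orthogonal projections onto them. The superscript is omitted when $t=T$, and $\mathcal Z_k^0=\{0\}$. Throughout, $0<r<1$ and $s=\sqrt{1-r^2}$.

**Definition 2.1.** An *explanation* of $\Sigma$ is a Gaussian law for $(X_1,X_2,Z_1,Z_2)$ under which the recordings have covariance $\Sigma$ and
$$\langle x,y\rangle=\langle Q_1x,Q_2y\rangle\qquad\text{for all }x\in\mathcal X_1,\ y\in\mathcal X_2. \tag{1}$$
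Recording $k$ is *non-anticipating* if $Q_k\mathcal X_k^t\subset\mathcal Z_k^t$ for all $t$. It is *$r$-reliable* if $\|P_k^tz\|\ge r\|z\|$ for all $t$ and all $z\in\mathcal Z_k^t$. We denote by $\mathcal E_r$ the explanations in which recording 1 is $r$-reliable and recording 2 is non-anticipating.

Equation (1) says that all dependence between the regions passes through the latent series. No restriction is placed on the correlation of the errors across channels or times within a region.

For example, take the LaDynS observation equation $X_k^{(t)}=\beta_k^{(t)}Z_k^{(t)}+\epsilon_k^{(t)}$. Let $(Z_1,Z_2)$, $\epsilon_1$ and $\epsilon_2$ be independent, with arbitrary noise covariances. Then (1) holds and both recordings are non-anticipating. If the loadings have full column rank, both are $r$-reliable for some $r>0$.

We call an explanation *additive of level $r$* if, in this example, $\beta_k^{(t)}=I$ and $\operatorname{Var}(Z_k)\succeq r^2\operatorname{Var}(X_k)$ for $k=1,2$. These are covariance matrices of the whole series. Both recordings are then $r$-reliable, because $a^\top Z_k$ has correlation at least $r$ with $a^\top X_k$.

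### 2.2 Latent feedback and the feedback count

We describe the direction $2\to1$. The other direction is obtained by exchanging the labels. The *feedback dimension* is
$$h(u,t)=\operatorname{rank}\big\{(Q_1-Q_1^t)|_{\mathcal Z_2^u}\big\}.$$
It is the rank of the partial covariance between $Z_2$ up to time $u$ and $Z_1$ after time $t$, given $Z_1$ up to time $t$.

We say there is *no feedback* if $h(t,t)=0$ for all $t$. This holds exactly when each innovation space $\mathcal Z_1^{t+1}\ominus\mathcal Z_1^t$ is orthogonal to $\mathcal Z_2^t$, that is, when $Z_2$ does not Granger-cause $Z_1$ (Sims, 1972).

For nonzero $y\in\mathcal X_2$, let $R_t(y)=\|P_1^ty\|/\|y\|$ be its multiple correlation with recording 1 up to time $t$. Let $A_t$ be the covariance of $X_1$ up to time $t$, $B_u$ that of $X_2$ up to time $u$, and $C_{ut}$ their $d_2u\times d_1t$ cross-covariance. Put $M_{ut}=C_{ut}A_t^{-1}C_{ut}^\top$. If $y\in\mathcal X_2^u$ has coefficient vector $a$, then $R_t^2(y)=a^\top M_{ut}a/a^\top B_ua$.

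**Definition 2.2.** With $n_+$ denoting the number of positive eigenvalues, the *feedback count* is
$$n_r(u,t)=n_+\big(r^2M_{uT}-M_{ut}\big).$$
The *critical reliability* is
$$c_{2\to1}=\min\big\{R_t(y)/R_T(y):\ 1\le t\le T,\ y\in\mathcal X_2^t,\ R_T(y)>0\big\},$$
with $c_{2\to1}=1$ if the recordings are uncorrelated.

Both quantities depend only on $\Sigma$.

### 2.3 Inference from repeated trials

Suppose we observe $N>p$ independent trials. Hats denote quantities computed from the sample covariance $\hat\Sigma$.

> **Algorithm 1** (Simultaneous bounds on latent feedback)
>
> 1. Let $\eta$ be the $1-\alpha$ quantile of $(\ell_1-\ell_p)/(\ell_1+\ell_p)$, where $\ell_1$ and $\ell_p$ are the extreme eigenvalues of a standard $p\times p$ Wishart matrix with $N-1$ degrees of freedom.
> 2. Compute
> $$\hat n_r(u,t)=\max_{0<\tau<1}\ n_+\Big(r^2\hat M_{uT}-\frac1\tau\hat M_{ut}-\frac{4\eta^2}{1-\tau}\hat B_u\Big). \tag{2}$$
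> 3. Report $\hat n_r$ and $\hat c_{2\to1}=\inf\{r:\hat n_r(t,t)\ge1\text{ for some }t\}$, with $\inf\emptyset=1$.

No latent model is fitted. The finite-sample guarantees below still hold if only $\tau=1/3$ is used, in which case each count takes one eigendecomposition.

## 3 Results

### 3.1 Equivalence between latent feedback and the feedback count

Our main result is that the count is exactly the feedback dimension that the recordings force. Call a sequence $(u_1,t_1),\dots,(u_m,t_m)$ a *chain* if both coordinates are nondecreasing. Examples are a single pair, the diagonal $u=t$, and all pairs at a fixed lag.

**Theorem 3.1.** *For every $\Sigma$ and $r$:*

*(a) Every explanation in $\mathcal E_r$ satisfies $h(u,t)\ge n_r(u,t)$ for all $u,t$.*

*(b) For every chain, some explanation in $\mathcal E_r$ satisfies $h(u,t)=n_r(u,t)$ along the entire chain. It can be chosen with $Z_2=X_2$ and $\operatorname{Var}(X_1-Z_1)\preceq s^2\operatorname{Var}(Z_1)$.*

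Thus the times at which feedback can be established are precisely those with $n_r(t,t)>0$. One latent model removes the feedback at all other times at once. Nothing is lost by examining the times separately, whatever the value of $T$.

**Corollary 3.2.**

*(a) Some explanation in $\mathcal E_r$ has no feedback if and only if $r\le c_{2\to1}$.*

*(b) Let $X_1,X_2$ be jointly stationary Gaussian processes indexed by $\mathbb Z$, with all spaces defined as closed spans. A jointly stationary explanation in $\mathcal E_r$ without feedback exists if and only if $\|P_1^0y\|\ge r\|P_1y\|$ for all $y\in\mathcal X_2^0$.*

*(c) Let $T$ be finite and $d_2\le d_1$. A test that has level $\alpha$ under all explanations without feedback in $\bigcup_r\mathcal E_r$ has power at most $\alpha$ at every $\Sigma$.*

Part (b) needs no smoothness or rationality of the spectrum. Part (c) shows that some reliability assumption is unavoidable for a valid test.

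There is also an exact correction for the size of the effect. Let $D_t(y)=\{R_T^2(y)-R_t^2(y)\}^{1/2}$.

**Proposition 3.3.** *For every $y\in\mathcal X_2^u$ of unit variance,*
$$\min_{\mathcal E_r}\ \|(Q_1-Q_1^t)Q_2y\|=\max\{rD_t(y)-sR_t(y),\,0\}.$$

Since $Q_2y\in\mathcal Z_2^u$ has norm at most one, the square of the right side bounds from below the largest latent partial $R^2$ across $(u,t)$.

### 3.2 Direction of coupling at any noise level

Define the *fresh signal strength*
$$\rho(u,t)=\max\{\|Q_1z\|:\ z\in\mathcal Z_2^u,\ \|z\|\le1,\ z\perp\mathcal Z_1^t\}.$$
It measures activity that is present in region 2 by time $u$, is absent from region 1 through time $t$, and appears there later.

We call the latent system *one-way from 2 to 1* if $Z_1$ and $Z_2$ are dependent and $Q_2\mathcal Z_1^t\subset\mathcal Z_2^{t-1}$ for all $t$. This covers any time-varying autoregression in which the two regions have independent innovations and only region 2 drives the other.

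**Theorem 3.4.** *Suppose both recordings are non-anticipating and $r$-reliable.*

*(a) If $\rho(u,t)>0$, some $y\in\mathcal X_2^u$ has $R_t(y)=0$ and $R_T(y)\ge r^2\rho(u,t)$.*

*(b) If the latent system is one-way from 2 to 1, then $\max_t\rho(t,t)>0$, and*
$$c_{2\to1}=0,\qquad c_{1\to2}\ge r.$$

The ordering in (b) holds however small $r$ is. Part (a) also applies to bidirectional systems. For instance, independent one-way channels running in opposite directions give fresh signal in both directions.

### 3.3 Comparison to existing methods

The following example shows that the standard measures lack this property. Fix $r\le1/2$ and $0<\rho<1$, and put
$$\gamma=r^2\rho,\qquad\delta=\frac{2r\gamma}{1-r^2},\qquad S=r^2I_2+\frac{1-r^2}{1+r^2}\begin{pmatrix}r^2&r\\r&1\end{pmatrix}.$$
The eigenvalues of $S$ are $r^2$ and $1$. Take $d_1=d_2=1$ and $T=3$. Write $(x,y,x')=(X_1^{(1)},X_2^{(2)},X_1^{(3)})$, with latent counterparts $(z,w,z')$. All other coordinates are independent standard normals recorded without error.

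*Forward model.* Let $(z,z')\sim N(0,S)$, and add independent $N(0,I-S)$ noise to obtain $(x,x')$. Let $y=w=(\gamma/S_{12})z+\xi$, where $\xi$ is independent and makes $\operatorname{Var}(y)=1+\delta^2$. This is possible because $\gamma^2S_{11}/S_{12}^2=2\gamma^2(1+r^2)/(1-r^2)^2<1$. Since $\gamma S_{11}/S_{12}=\delta$,
$$(x,x')\sim N(0,I),\qquad y\mid x,x'\sim N(\delta x+\gamma x',\,1-\gamma^2). \tag{3}$$

This model is additive of level $r$ and one-way from 1 to 2. Yet the recorded partial $R^2$ is $\delta^2/(1+\delta^2)$ in the true direction and $\gamma^2$ in the false one. At $r=0.1$ the false value is more than 24 times the true one. The recorded cross-precision entries, which LaDynS would estimate here, are in the ratio $\gamma/\delta=(1-r^2)/(2r)$, again favoring the false direction. In contrast, $c_{1\to2}=0$ and $c_{2\to1}=2r/(1+r^2)$.

*Backward model.* Let $z,w,z'$ have variance $r^2$, with $\operatorname{Corr}(w,z')=\rho$ and no other correlation. Add independent noises of variance $1-r^2$. This model is additive of level $r$ and one-way from 2 to 1, with $\rho(2,2)=\rho$. Its recordings satisfy (3) with $\delta$ replaced by $0$.

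The explanation in Theorem 3.1(b) generally involves a two-sided filter. If the errors are known to be additive, more can be concluded.

**Proposition 3.5.**

*(a) Every additive explanation of level $r$ satisfies $h(u,t)\ge n_{r'}(u,t)$, where $r'=2r/(1+r^2)$.*

*(b) Write $A=A_T$, $B=B_T$ and $C=C_{TT}$. An additive explanation of level $r$ without feedback exists if and only if some symmetric $K$ satisfies*
$$A^{-1}\preceq K\preceq r^{-2}A^{-1},\qquad CKC^\top\preceq B,\qquad CK\text{ is block lower triangular}.$$

Part (a) comes from the Kantorovich inequality, and the forward model attains its constant. Part (b) is a semidefinite feasibility problem. It is a non-stationary counterpart of the spectral descriptions of Anderson and Deistler (1984).

### 3.4 Validity of inference and the number of trials

**Theorem 3.6.** *There is an event of probability $1-\alpha$ on which (a) and (b) hold.*

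*(a) For all $r,u,t$ and both directions, $\hat n_r(u,t)\le n_r(u,t)$. Hence $\hat n_r\le h$ whenever the true system belongs to $\mathcal E_r$.*

*(b) Suppose both recordings are non-anticipating and $r$-reliable, and $\rho(u,t)\ge\rho$. If*
$$N-1>\frac{64\big(\sqrt p+\sqrt{2\log(2/\alpha)}\big)^2}{r^6\rho^2}, \tag{4}$$
*then $\hat n_r(u,t)\ge1$. If also $u=t$ and the latent system is one-way from 2 to 1, then $\hat c_{2\to1}<r\le\hat c_{1\to2}$.*

*Moreover, for fixed $\Sigma$, $r$ and $\alpha$, the probability that $\hat n_r\ge n_r$ at all $(u,t)$ tends to one as $N\to\infty$.*

No further multiplicity correction is needed. By (b), choosing the direction with the smaller $\hat c$ requires no knowledge of $r$. The last assertion and Theorem 3.1(b) show that the bounds are asymptotically the best possible.

The rate in (4) cannot be improved, even for additive noise.

**Theorem 3.7.** *Let $d_1=d_2=d$, $T\ge3$, $r\le1/2$ and $0<\rho<1$. Among additive explanations of level $r$, suppose a test has level at most $1/4$ under no feedback and power at least $3/4$ whenever $\max_t\rho(t,t)\ge\rho$. Then*
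$$N\ge\frac{d\lfloor T/3\rfloor}{61\,r^6\rho^2}.$$
*For $d=1$ and $T=3$, the bound holds already for distinguishing the forward model from the backward model.*

The minimax number of trials is therefore of order $dT/(r^6\rho^2)$. In the backward model the recorded correlation is $r^2\rho$, so order $r^{-4}\rho^{-2}$ trials reveal that the regions are coupled. Establishing the direction costs a further factor $r^{-2}$.

## 4 Discussion

We have characterized the latent feedback implied by two imperfect recordings, and given a procedure that certifies it with the optimal order of trials. An analyst can report $\hat c_{2\to1}$ beside a claim of feedback. With confidence $1-\alpha$, errors of the kind in Definition 2.1 cannot account for the finding at any reliability above that value. A claim of bidirectional coupling requires this in both directions.

The factor $dT$ is the price of assuming nothing about the form of the interaction. It is too large for correlations as weak as those reported by Bong et al. (2021), and we have not reanalyzed their data. It can be reduced by projecting each region onto weights estimated from separate trials. Equation (1) and non-anticipation survive such a projection, with $r$ then referring to the projected series. The optimal rate under a finite-memory assumption remains to be determined.

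Several limitations remain. Equation (1) excludes noise shared by the two regions, and latent Granger causality does not exclude a hidden common input. The sending region must be recorded without anticipation. If a filter looks $j$ steps ahead, the same proof gives only $h(u+j,t)\ge n_r(u,t)$. Simultaneous attainment is proved along chains, not over the whole $(u,t)$ plane. When $d\lfloor T/3\rfloor>1$, the alternatives in the proof of Theorem 3.7 have coupling in both directions, so purely one-way systems might be easier. Finally, we treat two regions and independent Gaussian trials. A sharp theory for direct connections among three or more regions is a natural next problem.

# Supplementary Material

## S1 Proofs of Theorem 3.1, Corollary 3.2 and Proposition 3.3

By (1), every $y\in\mathcal X_2$ satisfies $\langle x,y\rangle=\langle x,Q_1Q_2y\rangle$ for all $x\in\mathcal X_1$. Hence
$$P_1^ty=P_1^tQ_1Q_2y\qquad\text{for all }t. \tag{S1}$$
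Also, $n_r(u,t)$ is the number of positive eigenvalues of the quadratic form $r^2\|P_1y\|^2-\|P_1^ty\|^2$ on $\mathcal X_2^u$. Equivalently, it is that of $r^2\|v\|^2-\|P_1^tv\|^2$ on $V_u:=P_1\mathcal X_2^u$.

**Proof of Theorem 3.1(a).** Because recording 2 is non-anticipating, the map $y\mapsto(Q_1-Q_1^t)Q_2y$ on $\mathcal X_2^u$ has rank at most $h(u,t)$. For $y$ in its kernel, $z=Q_1Q_2y$ belongs to $\mathcal Z_1^t$. By (S1) and reliability,
$$\|P_1^ty\|=\|P_1^tz\|\ge r\|z\|\ge r\|P_1z\|=r\|P_1y\|. \tag{S2}$$
The form is therefore nonpositive on a subspace of codimension at most $h(u,t)$. So it has at most $h(u,t)$ positive eigenvalues. ∎

The converse uses the following version of the Arveson and Dewilde–van der Veen theorems.

**Lemma S1.** *Let $V_1\subset\dots\subset V_m$ and $E_1\subset\dots\subset E_m$ be subspaces of a finite-dimensional Euclidean space $H$. Let $\Pi_j$ project onto $E_j$. Let $n_j$ be the number of positive eigenvalues of $r^2\|v\|^2-\|\Pi_jv\|^2$ on $V_j$. There is an operator $G$ on $H$ with $\|I-G\|\le s$ and*
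$$\dim\{v\in V_j:Gv\in E_j\}\ge\dim V_j-n_j\qquad\text{for all }j.$$

*Proof.* We first recall a fact about a real quadratic form with $n_-$ negative and $n_0$ zero eigenvalues. Every subspace $L$ on which the form is nonpositive lies in such a subspace of dimension $n_-+n_0$.

To see this, choose coordinates $(a,b,c)$ in which the form is $|a|^2-|b|^2$. The pairs $(a,b)$ arising from $L$ satisfy $|a|\le|b|$. They therefore have the form $(Jb,b)$, for a contraction $J$ defined on a subspace. Extend $J$ by zero on the orthogonal complement of that subspace. Then $\{(Jb,b,c)\}$, with $b$ and $c$ free, is the required extension.

Now consider the form $q(v,e)=\|v-e\|^2-s^2\|v\|^2$ on $H\oplus H$. It has $\dim H$ positive and $\dim H$ negative eigenvalues. On $V_j\oplus E_j$,
$$q(v,e)=\|\Pi_jv-e\|^2+\big(r^2\|v\|^2-\|\Pi_jv\|^2\big).$$
So this restriction has $n_-+n_0=\dim V_j-n_j$.

The spaces $V_j\oplus E_j$ increase with $j$. Applying the fact repeatedly gives nonpositive subspaces $L_1\subset\dots\subset L_m\subset L$, with
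$$L_j\subset V_j\oplus E_j,\qquad\dim L_j=\dim V_j-n_j,\qquad\dim L=\dim H.$$
If $(0,e)\in L$, then $e=0$. Hence $L$ is the graph of an operator $G$ on $H$, and nonpositivity gives $\|v-Gv\|\le s\|v\|$. The first coordinates of $L_j$ form a subspace of $V_j$ of dimension $\dim V_j-n_j$ that $G$ maps into $E_j$. ∎

**Proof of Theorem 3.1(b).** Apply Lemma S1 in $H=\mathcal X_1$ to the spaces $V_{u_j}$ and $\mathcal X_1^{t_j}$. Since $s<1$, the operator $G$ is invertible. Let $Z_2=X_2$, and obtain each coordinate of $Z_1$ by applying $G^{-1}$ to the corresponding coordinate of $X_1$.

Then $Q_k=P_k$ for both regions. So (1) holds and recording 2 is non-anticipating. For $z\in\mathcal Z_1^t$ we have $Gz\in\mathcal X_1^t$ and $\|z-Gz\|\le s\|z\|$. This gives the stated variance bound. It also gives $\|P_1^tz\|^2\ge(1-s^2)\|z\|^2$, so recording 1 is $r$-reliable.

Finally,
$$h(u,t)=\dim V_u-\dim(V_u\cap\mathcal Z_1^t),\qquad V_u\cap\mathcal Z_1^t=\{v\in V_u:Gv\in\mathcal X_1^t\}.$$
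Thus $h\le n_r$ along the chain, and part (a) gives equality. ∎

**Proof of Corollary 3.2.** (a) The inequality $r\le c_{2\to1}$ says that $n_r(t,t)=0$ for all $t$. Apply Theorem 3.1 to the diagonal.

(b) Necessity is (S2), which does not use finite dimension. For sufficiency, stationarity gives $\|P_1^tv\|\ge r\|v\|$ for every $t$ and $v\in V_t$. Let
$$\mathcal G=\{G\text{ on }\mathcal X_1:\ \|I-G\|\le s,\ GV_t\subset\mathcal X_1^t\text{ for all }t\in\mathbb Z\}.$$
The ball $\|I-G\|\le s$ is compact in the weak operator topology, and each constraint $Gv\in\mathcal X_1^t$ is closed and convex.

Any finitely many of these constraints can be met. Take $v_i\in V_{t_i}$ with $t_1\le\dots\le t_m$, and let $H$ be spanned by all the $v_i$ and $P_1^{t_j}v_i$. Apply Lemma S1 to $\operatorname{span}(v_1,\dots,v_j)$ and $\mathcal X_1^{t_j}\cap H$. On the former space $\Pi_j$ agrees with $P_1^{t_j}$, so every $n_j$ is zero. Extend the resulting operator by the identity on $H^\perp$.

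By compactness, $\mathcal G$ is nonempty. Conjugation by the unitary time shift is a continuous affine map of $\mathcal G$ into itself. By the Markov–Kakutani theorem it has a fixed point, which is a $G$ commuting with the shift. The construction in Theorem 3.1(b), with this $G$, is jointly stationary and has no feedback.

(c) When $d_2\le d_1$, the covariances for which every $C_{tt}$ has full row rank are dense. For these, $M_{tt}\succ0$ for all $t$, so $c_{2\to1}>0$. By (a), they belong to the null hypothesis. The rejection probability is continuous in $\Sigma$, so it is at most $\alpha$ everywhere. ∎

**Proof of Proposition 3.3.** On $\mathcal X_1$, the function $\psi(v)=r\|v-P_1^tv\|-s\|P_1^tv\|$ is 1-Lipschitz, by the Cauchy–Schwarz inequality.

Write $Q_1Q_2y=z_0+z_1$, where $z_0=Q_1^tQ_2y$. Reliability gives $\|P_1^tz_0\|\ge r\|P_1z_0\|$, which is equivalent to $\psi(P_1z_0)\le0$. By (S1),
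$$rD_t(y)-sR_t(y)=\psi(P_1y)\le\psi(P_1z_0)+\|P_1z_1\|\le\|z_1\|.$$
This is the lower bound.

For attainment we may assume $D_t(y)>0$, since otherwise $Z_k=X_k$ suffices. Write $P_1y=R_T(y)(e_1\cos\theta+e_2\sin\theta)$, with unit vectors $e_1\in\mathcal X_1^t$ and $e_2\in\mathcal X_1\ominus\mathcal X_1^t$, and $0<\theta\le\pi/2$. Let $O$ rotate their plane from $e_1$ toward $e_2$ by the angle $\varphi=\min(\theta,\arccos r)$, fixing its orthogonal complement.

Take $Z_2=X_2$, and let $Z_1$ be the image of $X_1$ under $O$. Since $\langle Ox,x\rangle\ge r\|x\|^2$, this explanation is in $\mathcal E_r$. The distance from $P_1y$ to $\mathcal Z_1^t=O\mathcal X_1^t$ is $R_T(y)\sin(\theta-\varphi)$, which is the claimed value. ∎

## S2 Proofs of Theorem 3.4 and Proposition 3.5

**Proof of Theorem 3.4.** (a) Let the unit vector $z\in\mathcal Z_2^u$ attain $\rho(u,t)$. By non-anticipation, $Q_2$ maps $\mathcal X_2^u$ into $\mathcal Z_2^u$. The adjoint of this map is $P_2^u$ restricted to $\mathcal Z_2^u$, which is bounded below by $r$. Hence some $y\in\mathcal X_2^u$ has $Q_2y=z$ and $\|y\|\le1/r$.

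For $x\in\mathcal X_1^t$ we have $Q_1x\in\mathcal Z_1^t$, so $\langle x,y\rangle=\langle Q_1x,z\rangle=0$. Thus $R_t(y)=0$. By (S1) and the reliability of recording 1,
$$\|P_1y\|=\|P_1Q_1z\|\ge r\rho(u,t).$$
Dividing by $\|y\|$ proves (a).

(b) Since $Q_2\mathcal Z_1^t\subset\mathcal Z_2^{t-1}$, the space $\mathcal Z_2^t\ominus\mathcal Z_2^{t-1}$ is orthogonal to $\mathcal Z_1^t$. These spaces together span $\mathcal Z_2$, which is not orthogonal to $\mathcal Z_1$. So $\rho(t,t)>0$ for some $t$, and (a) gives $c_{2\to1}=0$.

The same inclusion shows that there is no feedback in the direction $1\to2$. Corollary 3.2(a), with the labels exchanged, gives $c_{1\to2}\ge r$. ∎

**Proof of Proposition 3.5.** Let $\Gamma=\operatorname{Var}(Z_1)$, so that $r^2A\preceq\Gamma\preceq A$.

(a) Let $z=a^\top Z_1\in\mathcal Z_1^t$ be nonzero, with $a$ supported on the first $t$ times. Put $W=A^{-1/2}\Gamma A^{-1/2}$ and $b=A^{1/2}a$. Projecting $z$ onto $a^\top X_1$ gives $\|P_1^tz\|\ge b^\top Wb/|b|$. Also $\|P_1z\|=|Wb|$. Since $(W-r^2I)(I-W)\succeq0$,
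$$(1+r^2)\,b^\top Wb\ge|Wb|^2+r^2|b|^2\ge2r\,|b|\,|Wb|.$$
Hence $\|P_1^tz\|\ge r'\|P_1z\|$. Use this in place of the inequalities in (S2).

(b) In an additive explanation, $Q_1X_2=Q_1Z_2=C\Gamma^{-1}Z_1$. No feedback means that $C\Gamma^{-1}$ is block lower triangular. The covariance of this projection is $C\Gamma^{-1}C^\top\preceq B$. So $K=\Gamma^{-1}$ is feasible.

Conversely, given $K$, take independent centered Gaussian vectors $Z_1$, $\epsilon_1$ and $\xi$ with covariances $K^{-1}$, $A-K^{-1}$ and $B-CKC^\top$. Set $X_1=Z_1+\epsilon_1$ and $X_2=Z_2=CKZ_1+\xi$. The recordings have covariance $\Sigma$, the explanation is additive of level $r$, and there is no feedback. ∎

## S3 Proof of Theorem 3.6

The matrix $(N-1)\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}$ is standard Wishart. So, with probability $1-\alpha$, its condition number is at most $(1+\eta)/(1-\eta)$. We work on this event.

We first show that
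$$|\hat R_t(y)-R_t(y)|\le\eta\qquad\text{for all }y,\ t\text{ and both directions}. \tag{S3}$$
This is a form of Wielandt's inequality. Write $\langle\cdot,\cdot\rangle_N$ for sample covariance. Let $x,y$ have unit variance and correlation $\varrho\in[\eta,1)$. Then
$$\lambda:=\frac{\|x+y\|_N^2}{\|x-y\|_N^2}\ge\frac{(1-\eta)(1+\varrho)}{(1+\eta)(1-\varrho)}\ge1.$$
Their sample correlation is therefore at least
$$\frac{2\langle x,y\rangle_N}{\|x\|_N^2+\|y\|_N^2}=\frac{\lambda-1}{\lambda+1}\ge\frac{\varrho-\eta}{1-\eta\varrho}\ge\varrho-\eta.$$
Maximizing over $x\in\mathcal X_1^t$ gives $\hat R_t(y)\ge R_t(y)-\eta$, which is trivial if $R_t(y)<\eta$. Exchanging the two inner products gives the reverse inequality, and (S3) follows.

(a) Consider a subspace on which the matrix in (2) is positive definite. Each nonzero $y$ in it satisfies
$$r^2\hat R_T^2(y)>\frac{\hat R_t^2(y)}{\tau}+\frac{4\eta^2}{1-\tau}\ge\big(\hat R_t(y)+2\eta\big)^2.$$
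By (S3), $rR_T(y)>R_t(y)$ throughout that subspace. Its dimension is thus at most $n_r(u,t)$.

(b) The singular values of an $n\times p$ standard Gaussian matrix, $n\ge p$, lie within $\sqrt p+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Put
$$a=\frac{\sqrt p+\sqrt{2\log(2/\alpha)}}{\sqrt{N-1}}.$$
If $a<1$, it follows that $\eta\le2a/(1+a^2)\le2a$. So (4) implies $r^3\rho>4\eta$.

Take any $\tilde r\le r$ with $\tilde rr^2\rho>4\eta$, and take $y$ from Theorem 3.4(a). By (S3), $\tilde r\hat R_T(y)>3\eta$ and $\hat R_t(y)\le\eta$. With $\tau=1/3$, the form in (2) at reliability $\tilde r$ is positive at $y$, because
$$\tilde r^2\hat R_T^2(y)-3\hat R_t^2(y)-6\eta^2>0.$$
Thus $\hat n_{\tilde r}(u,t)\ge1$, both for $\tilde r=r$ and for some $\tilde r<r$. When $u=t$, this gives $\hat c_{2\to1}<r$.

In a one-way system, Theorem 3.4(b) and part (a) show that the diagonal counts for $1\to2$ vanish at every reliability up to $r$. Hence $\hat c_{1\to2}\ge r$.

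For the last assertion, choose a subspace of dimension $n_r(u,t)$ on which $r^2M_{uT}-M_{ut}$ is positive definite. For some fixed $\tau<1$, so is $r^2M_{uT}-\tau^{-1}M_{ut}$. As $N\to\infty$ we have $\eta\to0$ and $\hat\Sigma\to\Sigma$ in probability. The matrix in (2) is therefore positive definite on that subspace with probability tending to one. There are only finitely many pairs $(u,t)$. ∎

## S4 Proof of Theorem 3.7

Put $m=\lfloor T/3\rfloor$ and $q=dm$. Let $\mathbf x,\mathbf y,\mathbf x'\in\mathbb R^q$ collect, respectively, region 1 at times $1,\dots,m$, region 2 at times $m+1,\dots,2m$, and region 1 at times $2m+1,\dots,3m$. All remaining coordinates are independent standard normals recorded without error.

**The two hypotheses.** Under the null law $\mathbb P_0$, the $q$ triples $(\mathbf x_i,\mathbf y_i,\mathbf x_i')$ are independent copies of the forward model of Section 3.3. This explanation is additive of level $r$ and has no feedback.

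For a unit vector $f\in\mathbb R^q$, define $\mathbb P_f$ as follows. Express all three vectors in one orthonormal basis whose first element is $f$. Let the first triple follow the backward model and the others the forward model, all independently. This explanation is also additive of level $r$. The latent counterpart of $f^\top\mathbf y$ is orthogonal to $\mathcal Z_1^{2m}$ and has correlation $\rho$ with that of $f^\top\mathbf x'$. So $\rho(2m,2m)\ge\rho$.

By (3), under both laws $(\mathbf x,\mathbf x')$ is standard normal, and $\mathbf y$ has conditional covariance $(1-\gamma^2)I$. Its conditional mean is $\delta\mathbf x+\gamma\mathbf x'$ under $\mathbb P_0$, and is shifted by $-\delta ff^\top\mathbf x$ under $\mathbb P_f$.

Put $\nu^2=\delta^2/(1-\gamma^2)$. Since $r\le1/2$ and $\gamma\le1/4$,
$$\nu^2\le\frac{64}{9}\cdot\frac{16}{15}\,r^6\rho^2<\frac{61}{8}\,r^6\rho^2<\frac16.$$

**The second moment.** Let $L_f$ be the one-trial likelihood ratio of $\mathbb P_f$ to $\mathbb P_0$. For another unit vector $g$, put $\omega=f^\top g$. Integrating first over $\mathbf y$ and then over $\mathbf x$ gives
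$$\mathbb E_0L_fL_g=\mathbb E\exp\{\nu^2\omega\,(f^\top\mathbf x)(g^\top\mathbf x)\}=\{(1-\nu^2\omega^2)^2-\nu^4\omega^2\}^{-1/2}.$$
The last expression is at most $(1-3\nu^2\omega^2)^{-1/2}$. Because $3\nu^2\le1/2$, it is at most $\exp(3\nu^2\omega^2)$.

Draw $f$ and $g$ independently and uniformly from $\{\pm q^{-1/2}\}^q$. Then $\sqrt q\,\omega$ is sub-Gaussian with variance proxy one, so $\mathbb E\exp(\lambda q\omega^2)\le(1-2\lambda)^{-1/2}$ for $0\le\lambda<1/2$.

Suppose $N<q/(61r^6\rho^2)$. Then $\lambda=3N\nu^2/q<3/8$. The mixture $\bar{\mathbb P}=\mathbb E_f\mathbb P_f^{\otimes N}$ therefore satisfies
$$1+\chi^2\big(\bar{\mathbb P}\,\|\,\mathbb P_0^{\otimes N}\big)\le(1-2\lambda)^{-1/2}<2.$$
Its total variation distance from $\mathbb P_0^{\otimes N}$ is then below $1/2$. A test with level $1/4$ and power $3/4$ would require a distance of at least $1/2$, which is a contradiction.

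When $q=1$ and $T=3$, the two laws are exactly the forward and backward models. ∎
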